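# ON THE CENTRAL SEQUENCES OF NON-McDUFF II₁ FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable II₁ factor whose central sequence algebra is abelian but is not contained in the ultrapower of any abelian subalgebra, nor in any ultraproduct of amenable subalgebras. This answers a question of Marrakchi in the negative. The factor is built from the correspondence given by an infinite product of completely positive maps.

&nbsp;

A bounded sequence $(x_k)$ in a separable II₁ factor $M$ is *central* if $\|[x_k,x]\|_2\to0$ for all $x\in M$. Given a free ultrafilter $\omega$ on $\mathbb N$, such sequences define elements of the *central sequence algebra* $M'\cap M^\omega$. McDuff ([Mc]) showed that $M$ absorbs the hyperfinite II₁ factor tensorially exactly when this algebra is non-commutative, in which case $M$ is called *McDuff*. We compare the following conditions:

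**(0.1).** $M'\cap M^\omega$ is abelian, i.e., $M$ is not McDuff.

**(0.2).** There is an abelian von Neumann subalgebra $Q\subset M$ with $M'\cap M^\omega\subset Q^\omega$.

**(0.3).** There are amenable von Neumann subalgebras $Q_k\subset M$ with $M'\cap M^\omega\subset\prod_\omega Q_k$.

Condition (0.2) implies the other two, and it is the usual way of checking (0.1) for a factor with property Gamma. Marrakchi ([Ma]) proved that if $M$ satisfies (0.2) and $P$ is a non-McDuff factor, then $M\overline\otimes P$ is not McDuff. He observed that the known non-McDuff factors satisfy (0.2), and asked whether all of them do. A positive answer would show that tensor products of non-McDuff factors are never McDuff.

The closest earlier work is by Ioana and Spaas ([IS]). Answering a question of McDuff, they constructed factors whose central sequence algebra is not the tail algebra of any decreasing sequence of subalgebras. Their examples are crossed products of infinite tensor products of Gaussian or free Gaussian algebras. Those of the first kind satisfy (0.2), and those of the second kind are McDuff. Central sequences escaping amenable subalgebras also appear in recent work on Thompson's group factor ([JW]), which is again McDuff. To our knowledge, no factor satisfying (0.1) but not (0.2) was known.

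We show that (0.1) does not even imply (0.3).

**Theorem 1.** *There exists a separable* II₁ *factor $M$ with the following properties:*

**(1.1).** *$M'\cap M^\omega$ is abelian.*

**(1.2).** *For every sequence of amenable von Neumann subalgebras $Q_k\subset M$ there is a central sequence of self-adjoint contractions $y_k\in M$ such that*
$$\tau(y_k)=0,\qquad \|y_k\|_2^2\ge 2/5,\qquad \lim_k\|E_{Q_k}(y_k)\|_2=0 .$$

**Corollary 2.** *The factor $M$ is not McDuff, and satisfies neither* (0.2) *nor* (0.3). *Moreover, if $B\subset M$ is a von Neumann subalgebra with $M'\cap M^\omega\subset B^\omega$, then $B$ has no non-zero amenable direct summand.*

The proof starts from an idea of Peterson and Popa ([PP]). They choose completely positive (c.p.) maps recursively, tending to the identity while each moves some far away elements by a definite amount. They then regard the infinite product as a single correspondence, which retains the divergence of every factor. In ([PP]) this correspondence serves to rule out central vectors. We use it to prescribe which sequences are central.

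Our $k$'th map acts on the $k$'th leg of an infinite tensor product $A$. It almost fixes the elements of low degree in that leg and damps those of high degree. We adjoin the correspondence of the product to $A$, so that only sequences of low degree can be central. The legs are symmetric tensor powers of a free product of $n$ copies of $\mathbb Z/2$. Any two elements of low degree almost commute when the tensor power $K$ is large, and this holds *uniformly in $n$*. For $n$ much larger than $K$, however, no amenable algebra can approximate them all.

Several ingredients come from elsewhere. We realize the correspondence by Shlyakhtenko's operator valued semicircular elements ([Sh]), and locate central sequences by Popa's spectral gap argument ([P]). Infinite tensor products whose legs are moved less and less are used in ([IS]). The asymptotic commutativity of symmetric tensors is a form of the non-commutative central limit theorem ([GW]), and we obtain the uniformity in $n$ from Haagerup's inequality ([H]). Large families of pairwise almost commuting operators that are far from commuting families were studied, in operator norm, in ([CRSV]). In the Appendix we give a variant of the construction with finite dimensional legs.

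All von Neumann algebras below are equipped with a normal faithful tracial state $\tau$, and all inclusions are unital and trace preserving.

&nbsp;

*Proof of Theorem 1.* By a *block* we mean a pair $(B,N)$, where $B$ is a tracial von Neumann algebra and $N$ is a self-adjoint operator on $L^2(B)$ such that:

- $N$ has spectrum in $\{0,1,2,\dots\}$, finite dimensional eigenspaces and kernel $\mathbb C1$;
- for each $t>0$, the operator $e^{-tN}$ restricts to a normal unital c.p. map on $B$.

The *energy* of $x\in B$ is $e(x)=\|N^{1/2}x\|_2^2\in[0,\infty]$. Since c.p. maps preserve adjoints, $e(x^*)=e(x)$.

A sequence of blocks $(B_K,N_K)$ is *asymptotically commutative* if for all $R,\varepsilon>0$ there is $K_0$ such that, for $K\ge K_0$, any two contractions $x,y\in B_K$ of energy at most $R$ satisfy $\|[x,y]\|_2\le\varepsilon$.

We first turn such a sequence into a non-McDuff factor.

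**Lemma 3.** *Let $(B_K,N_K)$ be an asymptotically commutative sequence of blocks. If $K_1<K_2<\cdots$ increase fast enough, then there is a separable* II₁ *factor $M$ containing $A=\overline\bigotimes_k B_{K_k}$ such that:*

(3.1). *$M'\cap M^\omega$ is abelian and contained in $A^\omega$.*

(3.2). *Every bounded sequence $x_k\in B_{K_k}$ with $\sup_k e(x_k)<\infty$ is central in $M$.*

*Proof.* Write $A_k=B_{K_k}$. For an interval $I$ of integers let $A_I=\overline\bigotimes_{k\in I}A_k$, with $A_\emptyset=\mathbb C$. Let $N^{(k)}$ be the operator $N_{K_k}$ acting on the $k$'th leg, and put
$$\Delta=\sum_k k^{-1}N^{(k)},\qquad \mathcal E(x)=\|\Delta^{1/2}x\|_2^2 .$$
The operator $\Delta$ is diagonal in a basis of product eigenvectors, and its kernel is $\mathbb C1$. The expectations $E_{A_I}$ commute with $\Delta$, so they do not increase $\mathcal E$. If $I$ is finite, then $\Delta$ has only finitely many eigenvalues on $L^2(A_I)$ below any given bound, counting multiplicities.

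We will use the following standard fact.

$(*)$ For all $m$ and $\eta>0$ there is $\varepsilon>0$ with the following property. If $x_1,\dots,x_m$ are contractions in a tracial von Neumann algebra $B$, with $\|[x_r,x_{r'}]\|_2\le\varepsilon$ and $\|[x_r,x_{r'}^*]\|_2\le\varepsilon$ for all $r,r'$, then there is a finite dimensional abelian subalgebra $C\subset B$ with $\|x_r-E_C(x_r)\|_2\le\eta$ for all $r$.

Indeed, a sequence of counterexamples with $\varepsilon\to0$ would give elements generating an abelian subalgebra of an ultraproduct. They lie within $\eta/2$ of the span of a finite partition of unity by projections. Lifting this partition gives a contradiction.

We choose the $K_k$ recursively so that, for all $j\le k$ and all contractions $x,y\in A_{[j,k]}$,
$$\|[x,y]\|_2^2\le\mathcal E(x)+\mathcal E(y)+\sum_{l=j}^k2^{-l}.\tag{a}$$

Suppose $K_1,\dots,K_{k-1}$ have been chosen, and fix $j\le k$. Put $A'=A_{[j,k-1]}$ and $\rho=2^{-k-5}$. Let $\Delta'$ be the restriction of $\Delta$ to $L^2(A')$. Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of the spectral subspace of $\Delta'$ for the interval $[0,4/\rho^2]$. Note that $d$ does not depend on $K_k$.

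Let $x,y\in A'\overline\otimes A_k$ be contractions. Since $\|[x,y]\|_2^2\le4$, we may assume that $\mathcal E(x)+\mathcal E(y)<4$. Consider the slices
$$x_r=(\tau(\xi_r^*\,\cdot\,)\otimes\mathrm{id})(x)\in A_k,\qquad 1\le r\le d.$$
They are contractions, because $\|\xi_r\|_1\le1$. The bound $\mathcal E(x)<4$ gives
$$\Big\|x-\sum_r\xi_r\otimes x_r\Big\|_2\le\rho,\qquad e(x_r)\le4k .$$
The same holds for the slices $y_r$ of $y$.

Now apply asymptotic commutativity and $(*)$. For all large enough $K_k$, independently of $x,y$ and $j$, there is a finite dimensional abelian $C\subset A_k$ such that every $x_r$ and $y_r$ is within $\rho/\sqrt d$ of its expectation onto $C$. The contractions $x'=(\mathrm{id}\otimes E_C)(x)$ and $y'=(\mathrm{id}\otimes E_C)(y)$ then satisfy
$$\|x-x'\|_2\le2\rho,\qquad\|y-y'\|_2\le2\rho .$$

Write $x'=\sum_p x'(p)\otimes p$, where $p$ runs over the minimal projections of $C$, and similarly for $y'$. The $x'(p)$ are contractions in $A'$. Since $\mathrm{id}\otimes E_C$ commutes with $\Delta'\otimes1$,
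$$\sum_p\tau(p)\,\mathcal E(x'(p))=\|(\Delta'\otimes1)^{1/2}x'\|_2^2\le\mathcal E(x).$$
Apply the induction hypothesis, which is trivial when $A'=\mathbb C$, to each pair $x'(p),y'(p)$, and average over $p$. This gives
$$\|[x',y']\|_2^2\le\mathcal E(x)+\mathcal E(y)+\sum_{l=j}^{k-1}2^{-l}.$$
Finally, $\|[x,y]-[x',y']\|_2\le8\rho$, and both commutators have $\|\cdot\|_2$-norm at most $2$. Their squared norms therefore differ by at most $32\rho=2^{-k}$. This proves (a).

Applying (a) to the expectations onto $A_{[j,k]}$ and letting $k\to\infty$, we obtain for all contractions $x,y\in A_{[j,\infty)}$
$$\|[x,y]\|_2^2\le\mathcal E(x)+\mathcal E(y)+2^{1-j}.\tag{b}$$

We now form the infinite product. Let $\phi_k$ be the unital trace preserving c.p. map on $A$ implemented by $\exp(-k^{-1}N^{(k)})$. These maps commute, and $\phi_l$ is the identity on $A_{[1,k]}$ for $l>k$. Hence
$$\phi(x)=\lim_{k\to\infty}\phi_k\circ\cdots\circ\phi_1(x)$$
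exists in $\|\cdot\|_2$ for every $x\in A$. The map $\phi$ is normal, unital, trace preserving and c.p., and it implements the positive contraction $e^{-\Delta}$ on $L^2(A)$. Put
$$q(x)=\langle x-\phi(x),x\rangle .$$
For $t\geq0$, each of $(1-e^{-t})^2$ and $te^{-2t}$ is at most $1-e^{-t}$, which is at most $t$. By functional calculus,
$$\|x-\phi(x)\|_2^2\le q(x),\qquad\mathcal E(\phi(x))\le q(x),\qquad q(x)\le\mathcal E(x).\tag{c}$$

We claim that if $x_n,y_n\in A$ are contractions with $\lim_\omega q(x_n)=\lim_\omega q(y_n)=0$, then
$$\lim_\omega\|[x_n,y_n]\|_2=0.\tag{d}$$
Fix $j$, and put $\tilde x_n=E_{A_{[j,\infty)}}(\phi(x_n))$. On the orthogonal complement of $L^2(A_{[j,\infty)})$ we have $\Delta\ge1/j$. So by (c),
$$\|\phi(x_n)-\tilde x_n\|_2^2\le j\,q(x_n),\qquad\mathcal E(\tilde x_n)\le q(x_n).$$
Thus $\|x_n-\tilde x_n\|_2$ and $\mathcal E(\tilde x_n)$ tend to $0$ along $\omega$, and the same is true for $y_n$. By (b), $\lim_\omega\|[x_n,y_n]\|_2^2\le2^{1-j}$. As $j$ is arbitrary, (d) follows.

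It remains to build $M$. We have $\tau(\phi(x)y)=\tau(x\phi(y))$ for $x,y\in A$. By ([Sh]), such a map gives a tracial von Neumann algebra $M_0$, generated by $A$ and a self-adjoint element $s$, with
$$E_A(sxs)=\phi(x),\qquad x\in A .$$
The closed span of $AsA$ in $L^2(M_0)$ is the correspondence of $\phi$. Expanding the square, we get
$$\|[s,x]\|_2^2=2q(x),\qquad x\in A.\tag{e}$$
Let
$$M=M_0*_A\big(A\overline\otimes L(\mathbb F_2)\big),$$
and let $u,v$ be the canonical generators of $L(\mathbb F_2)$.

Decomposing into reduced words shows that $L^2(M)\ominus L^2(A)$ is the direct sum of $L^2(A)\otimes\ell^2(\mathbb F_2\setminus\{1\})$ and a multiple of the coarse $L(\mathbb F_2)$-bimodule. So the conjugation representation of $\mathbb F_2$ on this space is a sum of quasi-regular representations with cyclic or trivial stabilizers. It is therefore weakly contained in the regular representation. Since $\mathbb F_2$ is non-amenable, there is a constant $c$ such that
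$$\|x-E_A(x)\|_2\le c\,\big(\|[x,u]\|_2+\|[x,v]\|_2\big),\qquad x\in M.\tag{f}$$

If $x$ is in the center of $M$, then $x\in A$ by (f), and $q(x)=0$ by (e). So $x\in\ker\Delta=\mathbb C1$. Thus $M$ is a separable II₁ factor.

By (f), each contraction in $M'\cap M^\omega$ is represented by a sequence of contractions $x_n\in A$, and by (e) we have $\lim_\omega q(x_n)=0$. Together with (d), this proves (3.1).

If $(x_k)$ is as in (3.2), then $q(x_k)\le\mathcal E(x_k)=e(x_k)/k\to0$. Hence $\|[s,x_k]\|_2\to0$ by (e). Also, $x_k$ commutes with $u$, $v$ and $A_l$ for $l\ne k$. Since $s,u,v$ and the $A_l$ generate $M$, the sequence is central. $\square$

We now define the blocks. Let $W_n$ be the free product of $n$ copies of $\mathbb Z/2$, with generators $g_1,\dots,g_n$ and word length $|\cdot|$. For $a=(a_1,\dots,a_K)\in W_n^K$ put $|a|=\sum_t|a_t|$. Let $B(n,K)\subset L(W_n^K)$ be the subalgebra of elements fixed by all permutations of the $K$ coordinates. Let $N$ be multiplication by $|a|$ on $L^2(B(n,K))\subset\ell^2(W_n^K)$.

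The Cayley graph of $W_n$ is a tree, so the functions $a\mapsto e^{-r|a|}$, $r>0$, are positive definite. They are also invariant under permutations of the coordinates. Hence $(B(n,K),N)$ is a block.

**Lemma 4.** *For any choice of integers $n_K$, the sequence of blocks $B(n_K,K)$ is asymptotically commutative.*

*Proof.* We identify elements of a group algebra with their Fourier coefficients. We first recall Haagerup's argument ([H]), in the form needed here. If $f,g$ are functions on $W_n^r$ supported on elements of length at most $D$, then
$$\|fg\|_2\le(D+1)^{2r}\|f\|_2\|g\|_2.\tag{g}$$

Indeed, each pair $a,b$ can be written uniquely as $a=a'c$, $b=c^{-1}b'$, where $a'c$, $c^{-1}b'$ and $a'b'$ are reduced in every coordinate. For $|a|\le D$ there are at most $(D+1)^{2r}$ possibilities for the lengths $(|a'_t|,|c_t|)_t$. Fix one of them. Then $ab=a'b'$ determines $a'$ and $b'$. The corresponding part of $fg$ is therefore dominated, entry by entry, by the product of the matrices
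$$F(a',c)=|f(a'c)|,\qquad G(c,b')=|g(c^{-1}b')| .$$
Here entries not coming from reduced words with the prescribed lengths are set equal to $0$. The Hilbert–Schmidt norms of $F$ and $G$ are at most $\|f\|_2$ and $\|g\|_2$. Summing over the possible lengths gives (g).

Next, let $K\ge D\geq1$, and let $f,g\in B(n,K)$ be supported on elements of length at most $D$, with $\|f\|_2,\|g\|_2\le1$. We claim that
$$\|[f,g]\|_2\le C_DK^{-1/2}.\tag{h}$$
Here and below, $C_D$ denotes a constant that depends only on $D$ and may change from line to line.

For $S\subset\{1,\dots,K\}$, let $f_S$ be the restriction of $f$ to those $a$ whose set of non-trivial coordinates is exactly $S$. Only sets with $|S|\le D$ occur. By symmetry, $\|f_S\|_2$ depends only on $|S|$. Thus
$$\|f_S\|_2\le\binom K{|S|}^{-1/2}\le C_DK^{-|S|/2},$$
and similarly for $g$. Applying (g) in the coordinates $S\cup T$, we get
$$\|[f_S,g_T]\|_2\le C_DK^{-(|S|+|T|)/2}.\tag{i}$$

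The component $[f_S,g_T]_U$ vanishes unless $S\triangle T\subset U\subset S\cup T$. It also vanishes for $U=S\triangle T$. Indeed, the pairs $a,b$ contributing to that component satisfy $b_t=a_t^{-1}$ for all $t\in S\cap T$, and so $ab=ba$.

Thus only sets $U$ with $|U|\le2D$ occur, and for a given $U$ only pairs $(S,T)$ with $S\cap T\cap U\ne\emptyset$ contribute. For such a pair, put $m=|(S\cap T)\setminus U|\le D$. Then
$$|S|+|T|=|U|+|S\cap T\cap U|+2m\ \ge\ |U|+1+2m .$$
For given $U$ and $m$ there are at most $3^{|U|}K^m$ such pairs. Summing (i) over them, and then over $m$, gives
$$\|[f,g]_U\|_2\le C_DK^{-(|U|+1)/2}.$$
The components $[f,g]_U$ are mutually orthogonal, and there are at most $K^l$ sets $U$ of size $l$. Hence $\|[f,g]\|_2^2\le C_D/K$, which proves (h).

Finally, let $x,y\in B(n,K)$ be contractions of energy at most $R$. Let $f,g$ be their restrictions to the elements of length at most $D$. Then $\|x-f\|_2$ and $\|y-g\|_2$ are at most $(R/D)^{1/2}$. By the Cauchy–Schwarz inequality and (h),
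$$\|[x,y]\|_2^2\le2\|[x,y]\|_1\le8(R/D)^{1/2}+2C_DK^{-1/2}.$$
The right hand side does not depend on $n$. It is arbitrarily small if we first take $D$ large and then $K$ large. $\square$

Since Lemma 4 places no restriction on $n$, we may take $n$ very large.

**Lemma 5.** *Let $K\ge4$ and $n=16^K$. There are self-adjoint contractions $y_1,\dots,y_n\in B(n,K)$ such that:*

(5.1). *$\tau(y_j)=0$, $\|y_j\|_2^2\ge2/5$ and $e(y_j)\le1$ for all $j$.*

(5.2). *If $M\supset B(n,K)$ is a tracial von Neumann algebra and $Q\subset M$ is amenable, then $\|E_Q(y_j)\|_2^2\le2^{-K}$ for some $j$.*

*Proof.* For $S\subset\{1,\dots,K\}$, let $u_{j,S}$ be the group unitary having $g_j$ in the coordinates belonging to $S$ and the identity elsewhere. Put $\alpha=K^{-1/2}$ and
$$h_j=\alpha\sum_{t=1}^Ku_{j,\{t\}},\qquad y_j=\sin h_j\in B(n,K).$$
The $u_{j,\{t\}}$, $1\le t\le K$, are commuting symmetries, so
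$$e^{ih_j}=\sum_S(\cos\alpha)^{K-|S|}(i\sin\alpha)^{|S|}u_{j,S}.$$
Taking imaginary parts gives
$$y_j=\sum_{|S|\text{ odd}}c_Su_{j,S},\qquad|c_S|=(\cos\alpha)^{K-|S|}(\sin\alpha)^{|S|}\le1,\tag{j}$$
where $c_S$ does not depend on $j$. Hence $\tau(y_j)=0$ and $e(y_j)\le e(e^{ih_j})=K\sin^2\alpha\le1$. Since $2\alpha\le1$, we have $0\le\cos2\alpha\le e^{-2\alpha^2}$, and therefore
$$\|y_j\|_2^2=\tfrac12\big(1-(\cos2\alpha)^K\big)\ge\tfrac12(1-e^{-2})>2/5 .$$
This proves (5.1).

For $S\ne\emptyset$ and contractions $b_1,\dots,b_n$ in any C\*-algebra, we have the well known estimate (cf. [HP])
$$\Big\|\sum_ju_{j,S}\otimes b_j\Big\|_{\min}\le2\sqrt n.\tag{k}$$
To see this, note that $g_j\mapsto u_{j,S}$ is a multiple of the regular representation $\lambda$ of $W_n$. Let $p_j$ be the projection of $\ell^2(W_n)$ onto the span of the words beginning with $g_j$. Then $\lambda(g_j)=p_j\lambda(g_j)+\lambda(g_j)p_j$. Since the $p_j$ are mutually orthogonal, each of the two resulting sums has norm at most $\sqrt n$.

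There are $2^{K-1}$ odd sets $S$. So (j) and (k) give
$$\Big\|\sum_jy_j\otimes b_j\Big\|_{\min}\le2^K\sqrt n .$$

Now let $Q\subset M$ be amenable, and put $b_j=E_Q(y_j)$. By Connes' theorem ([C]; see also [BO]), $Q$ is semidiscrete. Hence the state $a\otimes b^{op}\mapsto\tau(ab)$ on the algebraic tensor product of $Q$ and $Q^{op}$ is continuous for the minimal norm. Since $E_Q$ is completely contractive,
$$\sum_j\|b_j\|_2^2\le\Big\|\sum_jb_j\otimes b_j^{op}\Big\|_{\min}\le\Big\|\sum_jy_j\otimes b_j^{op}\Big\|_{\min}\le2^K\sqrt n .$$
Thus $\|b_j\|_2^2\le2^K/\sqrt n=2^{-K}$ for some $j$. $\square$

We can now finish the proof of Theorem 1. By Lemma 4, the blocks $B_K=B(16^K,K)$, $K\ge4$, are asymptotically commutative. Let $(K_k)$ and $M$ be given by Lemma 3. Then (1.1) follows from (3.1).

Given amenable subalgebras $Q_k\subset M$, use Lemma 5 to choose in each $B_{K_k}$ a self-adjoint contraction $y_k$ satisfying (5.1) and $\|E_{Q_k}(y_k)\|_2^2\le2^{-K_k}$. The sequence $(y_k)$ is central by (3.2). This proves (1.2). $\square$

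&nbsp;

*Proof of Corollary 2.* By (1.1), $M$ is not McDuff. The sequence in (1.2) defines a non-zero element of $M'\cap M^\omega$ orthogonal to $\prod_\omega Q_k$. So (0.3) fails, and hence so does (0.2).

Suppose $M'\cap M^\omega\subset B^\omega$, and let $z$ be a central projection of $B$ with $Bz$ amenable. Apply (1.2) to the constant sequence $Q=Bz\oplus\mathbb C(1-z)$. We obtain a self-adjoint $y\in M'\cap M^\omega$ which is orthogonal to $Q^\omega$ and satisfies $\tau(y^2)\ge2/5$.

Since $y\in B^\omega$, we have $yz\in Q^\omega$, and so $\tau(y^2z)=0$. On the other hand, $E_M(y^2)$ lies in the center of the factor $M$, so $\tau(y^2z)=\tau(y^2)\tau(z)$. Thus $z=0$. $\square$

&nbsp;

**Remarks 6.** 1°. Any finitely many central sequences of $M$ can be simultaneously approximated inside abelian subalgebras, by (1.1) and $(*)$. The obstruction in Theorem 1 appears because the number of elements in Lemma 5 grows much faster than the accuracy with which they commute.

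2°. We do not decide whether a tensor product of two non-McDuff factors can be McDuff. Theorem 1 shows that this problem cannot be settled by deriving (0.2) from (0.1).

3°. Lemma 3 reduces the search for a counterexample to that problem to a question about blocks. Suppose that $(B_K,N_K)$ and $(B_K',N_K')$ are asymptotically commutative, while $(B_K\overline\otimes B'_K,\ N_K\otimes1+1\otimes N'_K)$ is not. Choose a common, rapidly increasing sequence $(K_k)$ along which the failure occurs with fixed $R$ and $\varepsilon$. Lemma 3 gives two non-McDuff factors. The proof of (3.2), applied in each variable, shows that their tensor product has two central sequences which do not asymptotically commute, so it is McDuff.

## Appendix

Condition (0.2) can also fail for a non-McDuff factor whose central sequences all lie in one hyperfinite subalgebra. To see this, we replace free symmetries by anticommuting ones, which makes the blocks finite dimensional.

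**Theorem.** *There exist a separable* II₁ *factor $M$ and a hyperfinite von Neumann subalgebra $A\subset M$ such that:*

(A.1). *$M'\cap M^\omega$ is abelian and contained in $A^\omega$.*

(A.2). *The conclusion of* (1.2) *holds for every sequence of abelian von Neumann subalgebras $Q_k\subset M$.*

*Proof.* Replace $L(W_n)$ by the Clifford algebra generated by anticommuting symmetries $\gamma_1,\dots,\gamma_n$. This is a twisted group algebra of $(\mathbb Z/2)^n$, with an orthonormal basis $(\gamma_a)$ such that $\gamma_a\gamma_b=\pm\gamma_{a+b}$. Let $|a|$ be the Hamming weight.

Define $B(n,K)$ as the algebra of permutation invariant elements in the $K$'th tensor power, and let $N$ be multiplication by the total weight. The functions $e^{-r|a|}$ are positive definite, so they define c.p. multipliers on the twisted group algebra. Thus $B(n,K)$ is a finite dimensional block.

We check Lemma 4. Bonami's inequality ([B]) states that a Walsh polynomial $F$ of degree at most $D$ satisfies $\|F\|_4\le3^{D/2}\|F\|_2$. The coefficients of a twisted product $fg$ are dominated by the untwisted convolution $|f|*|g|$. So if $f,g$ are supported on elements of weight at most $D$, then
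$$\|fg\|_2\le3^D\|f\|_2\|g\|_2 .$$
This replaces (g). The terms contributing to $[f_S,g_T]_{S\triangle T}$ come from basis elements that agree in every coordinate of $S\cap T$, and these commute. The rest of the proof of Lemma 4 is unchanged.

In Lemma 5, define $u_{j,S}$ and $y_j$ using $\gamma_j$ in place of $g_j$. Then (j) and (5.1) hold as before. For $|S|$ odd, the symmetries $u_{1,S},\dots,u_{n,S}$ anticommute. Separating real and imaginary parts gives $\|\sum_j\beta_ju_{j,S}\|\le2\sqrt n$ for all scalars $|\beta_j|\le1$. Evaluating at characters, we obtain (k) for odd $S$ whenever the $b_j$ belong to an abelian C\*-algebra. Hence (5.2) holds for all abelian $Q$.

Now apply Lemma 3 to the blocks $B(16^K,K)$. The algebra $A$ is an infinite tensor product of finite dimensional algebras, so it is hyperfinite. Then (A.1) is (3.1), and (A.2) follows from (3.2) as at the end of the proof of Theorem 1. $\square$

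## References

[B] A. Bonami: *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier **20** (1970), 335–402.

[BO] N. Brown, N. Ozawa: "C\*-algebras and finite-dimensional approximations", Graduate Studies in Math. **88**, Amer. Math. Soc. (2008).

[CRSV] R. Chao, B. Reichardt, C. Sutherland, T. Vidick: *Overlapping qubits*, Proceedings of Innovations in Theoretical Computer Science (2017).

[C] A. Connes: *Classification of injective factors*, Ann. of Math. **104** (1976), 73–115.

[GW] N. Giri, W. von Waldenfels: *An algebraic version of the central limit theorem*, Z. Wahrsch. Verw. Gebiete **42** (1978), 129–134.

[H] U. Haagerup: *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. **50** (1979), 279–293.

[HP] U. Haagerup, G. Pisier: *Bounded linear operators between C\*-algebras*, Duke Math. J. **71** (1993), 889–925.

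[IS] A. Ioana, P. Spaas: *A class of* II₁ *factors with an exotic central sequence algebra*, J. Funct. Anal. **277** (2019).

[JW] B. Jiang, W. Wu: *Central sequences and McDuff decompositions of the Thompson group factor*, arXiv:2612.03653.

[Ma] A. Marrakchi: *Stability of products of equivalence relations*, Compositio Math. **154** (2018), 2005–2019.

[Mc] D. McDuff: *Central sequences and the hyperfinite factor*, Proc. London Math. Soc. **21** (1970), 443–461.

[PP] J. Peterson, S. Popa: *On the notion of relative property* (T) *for inclusions of von Neumann algebras*, J. Funct. Anal. **219** (2005), 469–483.

[P] S. Popa: *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. **21** (2008), 981–1000.

[Sh] D. Shlyakhtenko: *$A$-valued semicircular systems*, J. Funct. Anal. **166** (1999), 1–47.
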